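\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Jj}{\mathcal{J}}
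\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Call}{\mathtt{C}}
\newcommand{\Put}{\mathtt{P}}
\newcommand{\Strike}{\mathtt{K}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\speed}{\mathfrak{s}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\nf}{\mathfrak{n}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Sharp large deviations for integrated log-normals]{Sharp large deviations for integrated exponentials of Gaussian Volterra processes - variance options at all strikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacquier, Oumgari, Pirjol and Zhu recently obtained a small-time large deviation principle for the time average of the exponential of a Gaussian Volterra process.
Under the same hypotheses, we strengthen it to an expansion of the density to all orders, valid at every level.
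The main step is to show that the most likely path is always unique and non-degenerate, so that the rate function is real-analytic and strictly convex in the log-level.
Fractional Brownian motion with any Hurst index is also covered.
We deduce exact equivalents for tail probabilities and variance option prices, uniformly from the central limit regime to the large deviations regime, and the second term of the implied volatility in the rough Bergomi model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An option on realised variance with maturity~$T$ is a claim on $\Sigma_T:=\frac1T\int_0^T\sigma_t^2\D t$, where~$\sigma$ is the volatility of some asset.
For a strike $\Strike>0$, the Call and the Put are worth
$$
\Call(\Strike,T):=\EE\left[(\Sigma_T-\Strike)_+\right]
\qquad\text{and}\qquad
\Put(\Strike,T):=\EE\left[(\Strike-\Sigma_T)_+\right].
$$
In lognormal rough volatility models $\Sigma_T=Z_T/T$, with
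\begin{equation}\label{eq:Z}
Z_T:=\int_0^T\exp\left\{\nu X^{(\ell)}_t+\varphi(t)\right\}\D t,
\end{equation}
where $\nu>0$, the function~$\varphi$ is continuous, and~$X^{(\ell)}$ is a Gaussian Volterra process with kernel $t^{H-\half}\ell(t)$, for some $H\le\half$ and some slowly varying~$\ell$.
Set
\begin{equation}\label{eq:R}
R_\eps:=\log\left(\frac{Z_\eps}{\eps}\right)-\varphi(0)
\qquad\text{and}\qquad
\speed_\eps:=\nu\eps^H\ell(\eps).
\end{equation}
The main theorem of Jacquier, Oumgari, Pirjol and Zhu~\cite[Theorem~2.5]{JOPZ} says that, as $\eps\downarrow0$, $R_\eps$ obeys a large deviation principle (LDP) with speed~$\speed_\eps^{-2}$ and a rate function~$\Jj$ defined by a variational problem.
This identifies probabilities and prices up to a factor $\exp\{o(\speed_\eps^{-2})\}$.

We determine that factor. With no additional hypothesis, the density of~$R_\eps$ satisfies
\begin{equation}\label{eq:intro}
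p_\eps(u)\sim\frac{1}{\speed_\eps}\sqrt{\frac{\Jj''(u)}{2\pi\Dd(u)}}\,
\exp\left\{-\frac{\Jj_\eps(u)}{\speed_\eps^2}\right\},
\qquad\text{locally uniformly in }u\in\RR,
\end{equation}
and this is the first term of a complete expansion.
Here~$\Dd$ is a Fredholm determinant and~$\Jj_\eps$ is the value of the variational problem at maturity~$\eps$, equal to~$\Jj$ when~$\ell$ and~$\varphi$ are constant.
The difficulty is that the variational problem is not convex for $u>0$.
It could have several minimisers or a degenerate one, and for other Gaussian processes it does (Remark~\ref{rem:example}).
We prove that this never happens here.

Four lines of earlier work bear on these results.

\subsubsection*{Realised variance in rough models}
Lacombe, Muguruza and Stone~\cite{LMS} proved the LDP in the rough Bergomi model, and the at-the-money level and skew are due to Al\`os, Garc\'ia-Lorite and Muguruza~\cite{AGM}.
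The paper closest to ours is~\cite{JOPZ}, which allows for general~$\ell$ and~$\varphi$ and adds a central limit theorem (CLT) and a moderate deviation principle (MDP).
It shows that~$\Jj$ is convex on $(-\infty,0]$, and obtains smoothness and strict convexity on~$\RR$ only for $H=\half$, from a closed formula.

\subsubsection*{Precise asymptotics}
Laplace's method on Wiener space~\cite{Azencott,BenArous} refines an LDP once the minimiser is known to be unique and non-degenerate.
Friz, Gassiat and Pigato~\cite{FGP} extended it to European options under rough volatility.
They verify non-degeneracy near the money, and do not expect it to hold at all strikes in their setting.
Small-noise tails of integrated lognormal fields were also considered by Li, Liu and Xu~\cite{LLX}.
Our Laplace computation follows this tradition; integrating first along the most likely direction is familiar from reliability theory~\cite{Breitung}.
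What is new is that no non-degeneracy condition has to be assumed.

\subsubsection*{Exponential functionals and Asian options}
For Brownian motion, the rate function was computed by Pirjol and Zhu~\cite{PZ}.
Pirjol then derived the leading term of the density~\cite{PirjolHW} and the next term of the implied volatility~\cite{PirjolSub} from Yor's exact formula, a tool which is not available when $H\ne\half$.
For fractional Brownian motion, upper bounds on the density can be found in~\cite{DHT}.

\subsubsection*{Uniqueness for fractional equations}
When $H<\half$, our Euler-Lagrange equation is the integral form of a Liouville equation $(-\Delta)^{H+\half}f=c\,\ind_{(0,1)}\E^f$ on the half-line.
Lanz and Lenzmann~\cite{LL} proved uniqueness for such equations on the whole line with a smooth, positive and even weight; our problem has a boundary and no reflection symmetry.
We borrow instead the strategy of Frank and Lenzmann~\cite{FL}, also used by Fall and Weth~\cite{FW}: count the sign changes of a null vector of the linearised equation through its extension to the half-plane~\cite{BK,CS}, and confront this count with Pohozaev-type identities.
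Deducing uniqueness from non-degeneracy by continuation is classical for mean-field equations~\cite{Suzuki}.

\medskip
The contributions of this paper are the following.
\begin{itemize}
\item At every level, the variational problem has exactly one minimiser, and it is non-degenerate.
The rate function is real-analytic with $\Jj''>0$ on~$\RR$ (Theorem~\ref{thm:rate}).
\item The density of~$R_\eps$ has an expansion to all orders, starting with~\eqref{eq:intro} (Theorem~\ref{thm:main}).
This yields one tail estimate (Theorem~\ref{thm:tails}) containing the LDP, the MDP and the CLT of~\cite{JOPZ}.
\item A single formula gives the exact asymptotics of variance options at, near and out of the money (Theorem~\ref{thm:options}).
It provides the first correction to the limiting rough Bergomi smile at every strike away from the money (Proposition~\ref{prop:iv}).
\end{itemize}

Section~\ref{sec:setup} states the main results and contains the non-degeneracy argument.
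Option prices are treated in Section~\ref{sec:options} and implied volatilities in Section~\ref{sec:iv}.
Appendix~\ref{app:ext} extends the two covariance kernels to the half-plane, and Appendix~\ref{app:proofs} collects the remaining proofs.

\section{Setup and main results}\label{sec:setup}

\subsection{Setup}
Let~$W$ be a standard Brownian motion, and define~$Z_\eps$, $R_\eps$ and~$\speed_\eps$ by~\eqref{eq:Z}-\eqref{eq:R}, with $\nu>0$ and $\varphi:\RR_+\to\RR$ continuous.
The following is in force throughout.

\begin{assumption}\label{ass:main}
One of two cases holds.
\begin{enumerate}
\item[(V)] $X^{(\ell)}_t=\int_0^t(t-r)^{H-\half}\ell(t-r)\D W_r$ with $H\in(0,\half]$.
The function $\ell:(0,\infty)\to(0,\infty)$ is locally bounded and slowly varying at zero, and $t^{H-\half}\ell(t)$ is non-increasing near zero.
\item[(F)] $X^{(\ell)}$ is a fractional Brownian motion with Hurst index $H\in(0,1)$, and $\ell\equiv1$.
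\end{enumerate}
\end{assumption}

Case~(V) is exactly~\cite[Assumption~2.1]{JOPZ}.
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2:=L^2([0,1])$, and $\|\cdot\|_\infty$ for the norm of $\Cc:=\Cc([0,1])$.
Integrals without limits are over $[0,1]$, and~$c$ denotes a positive constant that may change from line to line.

In case~(V) let $K(t,r):=(t-r)^{H-\half}$ and $K_\eps(t,r):=K(t,r)\ell(\eps(t-r))/\ell(\eps)$.
In case~(F) let $K=K_\eps$ be the Molchan-Golosov kernel of fractional Brownian motion~\cite{Picard}.
For $t\in[0,1]$, put
$$
X^\eps_t:=\int_0^tK_\eps(t,r)\D W_r,\qquad
(\Kk_\eps h)(t):=\int_0^tK_\eps(t,r)h(r)\D r,\qquad
\varphi_\eps(t):=\varphi(\eps t)-\varphi(0).
$$
The index $\eps=0$, usually omitted, refers to the kernel~$K$ and to $\varphi_0=0$.
Thus~$X$ has covariance
\begin{equation}\label{eq:cov}
C(t,s)=
\begin{cases}
\int_0^{t\wedge s}(t-r)^{H-\half}(s-r)^{H-\half}\D r,&\text{in case (V)},\\
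\half\left(t^{2H}+s^{2H}-|t-s|^{2H}\right),&\text{in case (F)},
\end{cases}
\end{equation}
and we also write $C=\Kk\Kk^*$ for the integral operator with this kernel.
The covariance of each~$X^\eps$ is strictly positive on $(0,1]^2$.

For $f,g\in\Cc$ and a probability density~$\rho$ on $[0,1]$, let
$$
\Gg(f):=\log\int\E^f,\qquad
\rho_f:=\E^{f-\Gg(f)},\qquad
\VV_\rho(g):=\min_{m\in\RR}\int\rho\,(g-m)^2 .
$$
The functional~$\Gg$ is real-analytic on~$\Cc$, and $D^j\Gg(f)[g,\ldots,g]$ is the $j$-th cumulant of~$g$ under~$\rho_f$.
In particular the first two derivatives are $\int\rho_fg$ and $\VV_{\rho_f}(g)$, and every derivative of~$\Gg$ is bounded on~$\Cc$.
By scaling,
\begin{equation}\label{eq:scaling}
R_\eps=\Gg\left(\speed_\eps X^\eps+\varphi_\eps\right)\qquad\text{in law}.
\end{equation}

The next lemma is essentially~\cite[Lemma~B.3]{JOPZ}, whose proof we recall.

\begin{lemma}\label{lem:coupling}
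For small $\eps\ge0$, the process~$X^\eps$ is continuous and $\Kk_\eps:L^2\to\Cc$ is compact.
As $\eps\downarrow0$, the quantities $\EE[\|X^\eps-X\|_\infty]$, $\|\Kk_\eps-\Kk\|_{L^2\to\Cc}$ and $\|\varphi_\eps\|_\infty$ tend to zero.
\end{lemma}

\begin{proof}
In case~(V), Potter's bound~\cite[Theorem~1.5.6]{BGT} gives $\ell(\eps t)/\ell(\eps)\le2t^{-H/2}$ on $(0,1]$ for small~$\eps$.
By dominated convergence, $\|\Kk_\eps-\Kk\|^2_{L^2\to\Cc}=\sup_t\EE[(X^\eps_t-X_t)^2]\to0$.
The kernel is monotone and $(x-y)^2\le x^2-y^2$ for $0\le y\le x$, so that
$$
\EE\left[(X^\eps_t-X^\eps_s)^2\right]\le2\int_0^{|t-s|}K_\eps(r,0)^2\D r\le c|t-s|^H .
$$
This final bound is also true in case~(F), where $X^\eps=X$.
Dudley's entropy bound and the Arzel\`a-Ascoli theorem conclude.
\end{proof}

Since $|\Gg(f)|\le\|f\|_\infty$, the Borell-TIS inequality shows that, for small~$\eps$ and all $M\ge1$,
\begin{equation}\label{eq:tight}
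\PP(|R_\eps|\ge M)\le\exp\left\{-\frac{M^2}{c\,\speed_\eps^2}\right\}
\qquad\text{and}\qquad
\EE\left[\E^{2|R_\eps|}\right]\le c .
\end{equation}

\subsection{Main sharp large deviations results}

\begin{definition}\label{def:J}
For $u\in\RR$ and small $\eps\ge0$, let
\begin{equation}\label{eq:J}
\Jj_\eps(u):=\inf\left\{\half\|h\|^2:\ h\in L^2,\ \Gg(\Kk_\eps h+\varphi_\eps)=u\right\},
\qquad\Jj:=\Jj_0 .
\end{equation}
For $h\in L^2$, let $\Aa_{\eps,h}$ be the non-negative self-adjoint operator on~$L^2$ such that
$$
\langle k,\Aa_{\eps,h}k\rangle=\VV_\rho(\Kk_\eps k),
\qquad\text{where }\rho=\rho_{\Kk_\eps h+\varphi_\eps}.
$$
It is of trace class, with trace $\EE[\VV_\rho(X^\eps)]$. We write $\Aa_h:=\Aa_{0,h}$.
\end{definition}

In case~(V), $\Jj$ is the rate function denoted~$\underline{\Jj}$ in~\cite{JOPZ}.

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{ass:main}, the function~$\Jj$ is real-analytic on~$\RR$, with $\Jj''>0$ and $\Jj'(\RR)=\RR$.
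For every $u\in\RR$, the infimum defining~$\Jj(u)$ is attained at a unique~$h_u$.
This minimiser is analytic in~$u$, and $I-\Jj'(u)\Aa_{h_u}$ is positive definite with bounded inverse.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:rate}. The essential input is Proposition~\ref{prop:nondeg} below.
\end{proof}

We may therefore define, for all $u\in\RR$,
\begin{equation}\label{eq:ab}
\rho^u:=\rho_{\Kk h_u},\quad
\Dd(u):=\det\left(I-\Jj'(u)\Aa_{h_u}\right)>0,\quad
a(u):=\sqrt{\frac{\Jj''(u)}{\Dd(u)}},\quad
b(u):=\|\Kk^*\rho^u\| .
\end{equation}
None of these depends on~$\nu$, $\ell$ or~$\varphi$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:main}, $R_\eps$ has a continuous density~$p_\eps$ for small $\eps>0$.
There are functions~$a_{j,\eps}$ such that, for every compact interval $U\subset\RR$ and every $N\ge1$,
\begin{equation}\label{eq:main}
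p_\eps(u)=\frac{1}{\speed_\eps\sqrt{2\pi}}\exp\left\{-\frac{\Jj_\eps(u)}{\speed_\eps^2}\right\}
\left(\sum_{j=0}^{N-1}a_{j,\eps}(u)\speed_\eps^{2j}+\Oo\left(\speed_\eps^{2N}\right)\right)
\end{equation}
as $\eps\downarrow0$, uniformly in $u\in U$.
Moreover $\Jj_\eps\to\Jj$ in $\Cc^2(U)$, and each~$a_{j,\eps}$ converges uniformly on~$U$ to a continuous function~$a_j$ which does not depend on $\nu,\ell,\varphi$.
The first of these is $a_0=a$.
If~$\ell$ and~$\varphi$ are constant, then $\Jj_\eps=\Jj$ and $a_{j,\eps}=a_j$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}, where the coefficients are given by~\eqref{eq:aj}.
\end{proof}

Together with~\eqref{eq:tight}, taking logarithms in~\eqref{eq:main} recovers~\cite[Theorem~2.5]{JOPZ}.
In the usual models, the exponent can be expressed through~$\Jj$ and its minimiser.

\begin{corollary}\label{cor:explicit}
Suppose that $\|\Kk_\eps-\Kk\|_{L^2\to\Cc}=o(\speed_\eps^2)$ and that $\varphi_\eps/\speed_\eps^2\to\mu$ in~$\Cc$.
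Then, locally uniformly in~$u$,
$$
\frac{\Jj_\eps(u)}{\speed_\eps^2}=\frac{\Jj(u)}{\speed_\eps^2}-\Jj'(u)\int\rho^u\mu+o(1).
$$
\end{corollary}

The proof is at the end of Appendix~\ref{app:rate}.
The first hypothesis holds for $\ell\equiv1$, and for $\ell(t)=\E^{-\gamma t}$ if $H<\half$.
In general~$\Jj_\eps$ cannot be replaced by~$\Jj$.
For $\ell\equiv1$ and $\varphi(t)=t^H$, the same proof shows that $\Jj(u)-\Jj_\eps(u)$ is of exact order~$\speed_\eps$ when $u\ne0$.

\subsection{Non-degeneracy of the variational problem}
For $\lambda\in\RR$, the functional
$$
\Ff_\lambda(h):=\half\|h\|^2-\lambda\Gg(\Kk h),\qquad h\in L^2,
$$
has gradient $h-\lambda\Kk^*\rho_{\Kk h}$ and Hessian $I-\lambda\Aa_h$.
We call the pair $(\lambda,h)$ \emph{stable} if this gradient vanishes and this Hessian is non-negative.

\begin{proposition}\label{prop:nondeg}
If $(\lambda,h)$ is stable, then $I-\lambda\Aa_h$ is injective.
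\end{proposition}

This is obvious for $\lambda\le0$.
In the rest of this subsection we fix a stable pair with $\lambda>0$ and set $f:=\Kk h$, $\rho:=\rho_f$ and $V:=\lambda\rho$, so that
\begin{equation}\label{eq:EL}
f=CV\qquad\text{and}\qquad\int V=\lambda .
\end{equation}
When $H\ge\half$, a bound on the trace is enough.

\begin{lemma}\label{lem:trace}
If $H\ge\half$, then $\lambda\tr\Aa_h<(H+\half)^{-1}\le1$.
\end{lemma}

\begin{proof}
The two covariances in~\eqref{eq:cov} agree at $H=\half$, so we may assume~(F). Let
$$
T_1:=\lambda\tr\Aa_h=\frac\lambda2\iint|t-s|^{2H}\rho(t)\rho(s)\D t\D s
\qquad\text{and}\qquad
T_2:=\lambda\int(1-t)t^{2H-1}\rho(t)\D t .
$$
Since $\partial_tC(t,s)=H(t^{2H-1}-\sgn(t-s)|t-s|^{2H-1})\ge0$, both~$f$ and~$\rho$ are non-decreasing.
Using $\rho'=\rho f'$ and symmetrising in $(t,s)$,
\begin{equation}\label{eq:virial}
1-\rho(0)=\int(1-t)\rho'(t)\D t
=\lambda\iint(1-t)\partial_tC(t,s)\rho(t)\rho(s)\D t\D s=H(T_2+T_1).
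\end{equation}
The function $(1-t)(2Ht^{2H-1}-(1-t)^{2H-1})$ has integral zero, and is non-positive to the left of some point and non-negative to its right.
Its integral against the non-decreasing function~$\rho$ is thus non-negative, whence
$$
T_1=\lambda\iint_{t<s}(s-t)^{2H}\rho(t)\rho(s)\D t\D s\le\lambda\int(1-t)^{2H}\rho(t)\D t\le2HT_2 .
$$
By~\eqref{eq:virial}, $(H+\half)T_1\le1-\rho(0)<1$.
\end{proof}

Now let $H<\half$ and suppose that $k=\lambda\Aa_hk$ for some $k\ne0$.
Put $g:=\Kk k$, $\chi:=g-\int\rho g$ and $\psi:=V\chi$.
Since $\lambda\Aa_hk=\Kk^*\psi$, we have
\begin{equation}\label{eq:lin}
g=C\psi,\qquad\int\psi=0,\qquad\chi(0)=-\int\rho g,\qquad\chi\not\equiv0 .
\end{equation}
We shall show that the next two lemmas contradict each other.
The first comes from the behaviour of~$C$ under dilations and translations of time.

\begin{lemma}\label{lem:pohozaev}
There is a strictly decreasing integrable function~$\kappa$ on $(0,1]$ such that
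$$
\psi(1)=-2H\lambda\chi(0)
\qquad\text{and}\qquad
\psi(1)-\psi(0)=\int\kappa\psi .
$$
\end{lemma}

\begin{proof}
For distinct $t,s>0$ we have $(t\partial_t+s\partial_s)C=2HC$ by homogeneity, and
\begin{equation}\label{eq:translation}
(\partial_t+\partial_s)C(t,s)=
\begin{cases}
(ts)^{H-\half},&\text{in case (V)},\\
H\left(t^{2H-1}+s^{2H-1}\right),&\text{in case (F)}.
\end{cases}
\end{equation}
In case~(V) this is read off $C(t,s)=\int_0^s(t-s+r)^{H-\half}r^{H-\half}\D r$, valid for $t>s$.
The same formula gives $|\partial_tC|\le c(t-s)^{2H-1}$ for $t>s$, so both partial derivatives are bounded by $c|t-s|^{2H-1}+(ts)^{H-\half}$ off the diagonal.
In either case, then, $\nabla C$ is integrable on $[0,1]^2$ and~$C$ is absolutely continuous in each variable.
By Fubini's theorem, $f=CV$ and $g=C\psi$ are absolutely continuous and can be differentiated under the integral sign.

As $V'=Vf'$, we have $\psi'=\psi f'+Vg'$. For any bounded function~$\omega$, it follows that
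$$
\int\omega\psi'=\iint\left(\omega(t)\partial_t+\omega(s)\partial_s\right)C(t,s)\,\psi(t)V(s)\D t\D s .
$$
For $\omega(t)=t$, the left-hand side is $\psi(1)-\int\psi=\psi(1)$ and the right-hand side is $2H\int Vg=-2H\lambda\chi(0)$.
For $\omega\equiv1$ we obtain the second identity, with $\kappa(t):=\int(\partial_t+\partial_s)C(t,s)V(s)\D s$.
This function is strictly decreasing by~\eqref{eq:translation}, because $H<\half$ and $V>0$.
\end{proof}

The second lemma, proved in Appendix~\ref{app:ext}, is where the sign of the Hessian is used.

\begin{lemma}\label{lem:nodal}
If $\chi(0)\ge0$, there are no points $0<t_1<t_2<t_3\le1$ with $\chi(t_1)<0$, $\chi(t_2)>0$ and $\chi(t_3)<0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
By Lemma~\ref{lem:trace}, it remains to rule out~\eqref{eq:lin} for $H<\half$ and $\lambda>0$.
Note that~$\chi$ takes both signs. We claim that, after replacing~$k$ by~$-k$ if necessary,
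\begin{equation}\label{eq:onechange}
\chi(0)\ge0,\qquad\text{and there are no }t<t'\text{ with }\chi(t)<0<\chi(t').
\end{equation}
If $\chi(0)\ne0$, choose the sign so that $\chi(0)>0$.
Then $\chi(1)<0$ by Lemma~\ref{lem:pohozaev}, and Lemma~\ref{lem:nodal} with $t_3=1$ gives~\eqref{eq:onechange}.
If $\chi(0)=0$, Lemma~\ref{lem:nodal} applies to both~$\chi$ and~$-\chi$.
Hence~$\chi$ changes sign exactly once, and one of~$\pm\chi$ satisfies~\eqref{eq:onechange}.

By~\eqref{eq:onechange}, there is $t_*\in(0,1)$ with $\psi\ge0$ on $[0,t_*]$ and $\psi\le0$ on $[t_*,1]$.
Using $\int\psi=0$ and both identities of Lemma~\ref{lem:pohozaev}, we reach the contradiction
\[
0<\int\left(\kappa-\kappa(t_*)\right)\psi=\psi(1)-\psi(0)=-\left(2H\lambda+V(0)\right)\chi(0)\le0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:example}
Theorem~\ref{thm:rate} is not a general property of Gaussian processes.
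Let~$X$ be constant on each half of $[0,1]$, with independent standard normal values.
Writing these values as $m\pm x$, the problem becomes the minimisation of the even function $(u-\log\cosh x)^2+x^2=u^2+(1-u)x^2+\Oo(x^4)$.
The minimiser is degenerate at $u=1$, and is not unique for $u>1$.
\end{remark}

\subsection{Consistency at $H=\half$}
For Brownian motion, the leading term of~\eqref{eq:main} was found by another method in~\cite{PirjolHW}.
In this case our determinant is elementary.

\begin{proposition}\label{prop:half}
If $H=\half$, then $\Dd(u)=\half(1+\E^{-u})$ for all $u\in\RR$.
\end{proposition}

\begin{proof}
Write $u>0$ as $u=\log\frac{\sinh(2\gamma)}{2\gamma}$ with $\gamma>0$.
By~\cite{PZ} or~\cite[proof of Proposition~2.12]{JOPZ}, the optimal path is $f(t)=2\log\frac{\cosh\gamma}{\cosh(\gamma(1-t))}$.
Hence $V=-f''=2\gamma^2\cosh^{-2}(\gamma(1-t))$ and $\lambda=\Jj'(u)=2\gamma\tanh\gamma$.
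As in~\eqref{eq:lin}, the equation $k=z\lambda\Aa_{h_u}k$ with $z\ne0$ is equivalent to the Neumann problem $-\chi''=zV\chi$, $\chi'(0)=\chi'(1)=0$, with $k=\chi'$.

Let~$y_z$ solve $-y''=zVy$ with $y(1)=1$ and $y'(1)=0$.
By Sturm-Liouville theory, $z\mapsto y_z'(0)$ is entire of order~$\half$, and its zeros are simple and are the Neumann eigenvalues.
As $y_z'(0)=\lambda z+\Oo(z^2)$, Hadamard's theorem gives $\det(I-z\lambda\Aa_{h_u})=y_z'(0)/(\lambda z)$.
Since $y_1(t)=1-\gamma(1-t)\tanh(\gamma(1-t))$,
$$
\Dd(u)=\frac{\gamma\tanh\gamma+\gamma^2\cosh^{-2}\gamma}{2\gamma\tanh\gamma}
=\half\left(1+\frac{2\gamma}{\sinh(2\gamma)}\right).
$$
For $u<0$, replace~$\gamma$ by $\mathrm{i}\gamma$ with $\gamma\in(0,\frac\pi2)$. Finally $\Dd(0)=1$, since $\Jj'(0)=0$.
\end{proof}

\subsection{From the central limit theorem to large deviations}
Let $u_\eps:=\Gg(\varphi_\eps)$, which is the zero of~$\Jj_\eps$ and tends to~$0$.
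With~$\nf$ the standard normal density, set
$$
\Bb_m(z):=\int_0^\infty x^m\,\nf(z+x)\D x,\qquad m\in\{0,1\}.
$$
Thus~$\Bb_0$ is the Gaussian tail and $\Bb_1(z)=\nf(z)-z\Bb_0(z)$ is the Bachelier Call function.

\begin{theorem}\label{thm:tails}
Under Assumption~\ref{ass:main}, for every $M>0$, as $\eps\downarrow0$,
$$
\PP(R_\eps\ge u)\sim a(u)b(u)\,\Bb_0\left(\frac{\sqrt{2\Jj_\eps(u)}}{\speed_\eps}\right),
\qquad\text{uniformly in }u\in[u_\eps,M].
$$
The same equivalent holds for $\PP(R_\eps\le u)$, uniformly in $u\in[-M,u_\eps]$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:tails}.
\end{proof}

\begin{remark}\label{rem:b}
By~\eqref{eq:data} below, $b(u)=\sqrt{2\Jj(u)}/|\Jj'(u)|$ for $u\ne0$, while $b(0)^2=1/\Jj''(0)$ is the variance of $\int X_t\D t$, so that $a(0)b(0)=1$.
Furthermore $2\Jj_\eps(u)\sim(u-u_\eps)^2/b(0)^2$ as $(\eps,u)\to(0,0)$.
Taking $u-u_\eps$ of order~$\speed_\eps$ gives the CLT of~\cite[Theorem~2.14]{JOPZ}.
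Taking $\speed_\eps\ll|u-u_\eps|\ll1$ gives a sharp form of the MDP of~\cite[Theorem~2.15]{JOPZ}.
\end{remark}

\section{Short-maturity variance options at all strikes}\label{sec:options}

Consider the model $\sigma_t^2=\exp\{\nu X^{(\ell)}_t+\varphi(t)\}$, in which $\Sigma_T=\sigma_0^2\E^{R_T}$.
For a log-moneyness~$u$, let $\mathtt{O}(u,T)$ denote $\Call(\sigma_0^2\E^u,T)$ if $u\ge u_T$, and $\Put(\sigma_0^2\E^u,T)$ otherwise.

\begin{theorem}\label{thm:options}
Under Assumption~\ref{ass:main}, as $T\downarrow0$ and locally uniformly in $u\in\RR$,
\begin{equation}\label{eq:uniform}
\mathtt{O}(u,T)\sim\sigma_0^2\E^u\,a(u)b(u)^2\,\speed_T\,\Bb_1\left(\frac{\sqrt{2\Jj_T(u)}}{\speed_T}\right).
\end{equation}
In particular, locally uniformly in $u\ne0$,
\begin{equation}\label{eq:OTM}
\mathtt{O}(u,T)\sim\frac{\sigma_0^2\E^u\,a(u)}{\sqrt{2\pi}\,\Jj'(u)^2}\,\speed_T^3\exp\left\{-\frac{\Jj_T(u)}{\speed_T^2}\right\}.
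\end{equation}
\end{theorem}

\begin{proof}
The equivalent~\eqref{eq:uniform} is proved in Appendix~\ref{app:tails}.
It implies~\eqref{eq:OTM} by Remark~\ref{rem:b}, since $\Bb_1(z)\sim\nf(z)/z^2$ as $z\uparrow\infty$.
\end{proof}

At $u=u_T$, \eqref{eq:uniform} reduces to $\sigma_0^2b(0)\speed_T/\sqrt{2\pi}$, which is the at-the-money result of~\cite[Corollary~3.15]{JOPZ}.
The logarithm of~\eqref{eq:OTM} gives the out-of-the-money result of~\cite[Corollary~3.4]{JOPZ}.

\section{Implied volatility of variance options}\label{sec:iv}

In the rough Bergomi model,
$$
\sigma_t^2=\xi_0(t)\exp\left\{\eta\sqrt{2H}\int_0^t(t-r)^{H-\half}\D W_r-\frac{\eta^2}{2}t^{2H}\right\},
$$
with $\eta>0$ and $H\in(0,\half]$.
We take the forward variance curve~$\xi_0$ positive and continuous, with $\xi_0(t)=\sigma_0^2+o(t^{2H})$.
Then $\speed_T=\eta\sqrt{2H}\,T^H$, and Corollary~\ref{cor:explicit} applies with $\mu(t)=-t^{2H}/(4H)$.
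Let $\sigma_{\mathrm{BS}}(u,T)$ be the Black-Scholes volatility which, with forward $\EE[\Sigma_T]$, reproduces the price $\mathtt{O}(u,T)$.

\begin{proposition}\label{prop:iv}
For every $u\ne0$, as $T\downarrow0$,
$$
T\sigma_{\mathrm{BS}}^2(u,T)=\varsigma_0(u)\speed_T^2+\varsigma_1(u)\speed_T^4+o\left(\speed_T^4\right),
$$
where $\varsigma_0(u):=\frac{u^2}{2\Jj(u)}$ and
$$
\varsigma_1(u):=\frac{\varsigma_0(u)}{\Jj(u)}
\left\{\log\left(\frac{u^2a(u)}{\Jj'(u)^2\varsigma_0(u)^{3/2}}\right)+\frac u2-\frac{\Jj'(u)}{4H}\int t^{2H}\rho^u(t)\D t\right\}.
$$
The limiting smile~$\varsigma_0$ extends to a positive real-analytic function on~$\RR$.
\end{proposition}

\begin{proof}
We use the standard comparison with Black-Scholes prices, as in~\cite{GaoLee}.
With forward~$F$, log-moneyness $y\to u$ and total variance $w\downarrow0$, the out-of-the-money Black-Scholes price is equivalent to
$$
\frac{F\E^{y/2}w^{3/2}}{\sqrt{2\pi}\,y^2}\exp\left\{-\frac{y^2}{2w}\right\}.
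$$
Here $F=\EE[\Sigma_T]=\sigma_0^2(1+o(\speed_T^2))$, so $y=u+o(\speed_T^2)$.
For $w=\varsigma_0\speed_T^2+x\speed_T^4$ with~$x$ fixed, the exponent equals $-\Jj(u)\speed_T^{-2}+x\Jj(u)/\varsigma_0+o(1)$.
By~\eqref{eq:OTM} and Corollary~\ref{cor:explicit}, the ratio of this price to $\mathtt{O}(u,T)$ tends to $\exp\{(x-\varsigma_1)\Jj(u)/\varsigma_0\}$.
The Black-Scholes price increases with~$w$, so the expansion follows by taking~$x$ on either side of~$\varsigma_1$.
The last claim follows from Theorem~\ref{thm:rate}, since the only zero of~$\Jj$ is a double zero at the origin.
\end{proof}

The term~$\varsigma_0$ is the one found in~\cite{LMS,JOPZ}.
For $H=\half$, the correction of this order was studied in~\cite{PirjolSub}.

\section{Conclusion}

For the Volterra drivers of~\cite{JOPZ} and for fractional Brownian motion, the most likely path to any level of realised variance is unique and non-degenerate.
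As a result, the small-time LDP can be upgraded to a full expansion of the density, with no restriction on the level.
Our estimates are uniform on compact sets of log-levels, and make no claim when $|u|\uparrow\infty$ as $\eps\downarrow0$.
The proof also relies on the variance being an exponential of the driver, through the relation $V'=Vf'$.

\appendix

\section{Extension of the two kernels to the half-plane}\label{app:ext}

In this appendix $H<\half$.
Let $\HH:=\{z=(x,y):y>0\}$, and identify its boundary with~$\RR$.
Set $S:=(-\infty,0]$ in case~(V) and $S:=\{0\}$ in case~(F).
Let~$\Ee$ be the space of continuous functions~$\Psi$ on~$\overline\HH$ which are locally Lipschitz in~$\HH$ and satisfy $\int_\HH y^{-2H}|\nabla\Psi|^2<\infty$.
Let~$\Ee_S$ be the subspace of those which are constant on~$S$.
For a bilinear form~$B$, we write $B(\Psi):=B(\Psi,\Psi)$.
The following is a version of the Caffarelli-Silvestre extension~\cite{CS} adapted to~\eqref{eq:cov}.

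\begin{lemma}\label{lem:ext}
There is $d>0$ such that $B(\Psi,\Psi'):=d\int_\HH y^{-2H}\nabla\Psi\cdot\nabla\Psi'$ has the following property.
For every $\theta\in\Cc$, there is $E_\theta\in\Ee_S$, vanishing on~$S$ and equal to~$C\theta$ on $[0,1]$, such that
$$
B(E_\theta,\Psi)=\int\theta(t)\left(\Psi(t)-\Psi(0)\right)\D t,\qquad\text{for all }\Psi\in\Ee_S .
$$
\end{lemma}

\begin{proof}
\textbf{A reproducing formula.}
Let $\varpi:=\int_0^\pi(\sin\vartheta)^{-2H}\D\vartheta<\infty$, and let~$B_0$ be the form above with $d=(H\varpi)^{-1}$.
For $t\in\RR$, define
$$
G_t(z):=\half\left(|z|^{2H}+|t|^{2H}-|z-t|^{2H}\right),\qquad z\in\overline\HH .
$$
Its gradient has singularities of order $2H-1$ at~$0$ and~$t$ and is $\Oo(|z|^{2H-2})$ at infinity, so $G_t\in\Ee$.
If $\Psi\in\Ee$ has bounded support, polar coordinates $(r,\vartheta)$ centred at~$t$ give
$$
\int_\HH y^{-2H}\nabla|z-t|^{2H}\cdot\nabla\Psi
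=2H\int_0^\pi(\sin\vartheta)^{-2H}\int_0^\infty\partial_r\Psi\,\D r\D\vartheta=-2H\varpi\Psi(t).
$$
Therefore
\begin{equation}\label{eq:reproducing}
B_0(G_t,\Psi)=\Psi(t)-\Psi(0).
\end{equation}
This extends to bounded $\Psi\in\Ee$ by a smooth cut-off at radius~$L$, whose gradient contributes $\Oo(L^{-1})$.
It then extends to all $\Psi\in\Ee$ by truncating the values of~$\Psi$.

\textbf{Completion.}
By~\eqref{eq:reproducing}, any~$\Psi$ in the span of the~$G_t$ solves $\operatorname{div}(y^{-2H}\nabla\Psi)=0$ in~$\HH$.
The interior gradient estimate on the disc of centre $(x,y)$ and radius~$y/2$, where the rescaled equation is uniformly elliptic with smooth coefficients, yields
$$
|\nabla\Psi(x,y)|\le c\,y^{H-1}B_0(\Psi)^{\half}.
$$
Join~$z$ to~$z'$ by moving both points upwards by $|z-z'|$ and connecting them with a segment.
Integrating along this path gives $|\Psi(z)-\Psi(z')|\le c|z-z'|^HB_0(\Psi)^{\half}$ on~$\overline\HH$.
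Since $\Psi(0)=0$, these two bounds show that the completion~$\Ll$ of the span under~$B_0$ is a subspace of~$\Ee$.
By~\eqref{eq:reproducing}, $B_0(G_t,G_s)=G_s(t)$ is the covariance of a two-sided fractional Brownian motion~$W^H$.
Hence $G_t\mapsto W^H_t$ extends to an isometry from~$\Ll$ onto the Gaussian space of~$W^H$.

\textbf{Projection.}
Let $\widetilde G_t$ be the projection of~$G_t$ on the orthogonal complement of $\{G_r:r\in S\}$ in~$\Ll$.
By~\eqref{eq:reproducing}, $\widetilde G_t$ vanishes on~$S$.
Every $\Psi\in\Ee_S$ is orthogonal to~$G_r$ for $r\in S$, so that $B_0(\widetilde G_t,\Psi)=\Psi(t)-\Psi(0)$.
We claim that, for some $c_H>0$,
\begin{equation}\label{eq:trace}
\widetilde G_t(s)=B_0(\widetilde G_t,\widetilde G_s)=c_H^2C(t,s),\qquad s,t\in[0,1].
\end{equation}
In case~(F) this is clear, with $c_H=1$, since $G_0=0$.
In case~(V), we use the Mandelbrot-Van Ness representation~\cite{MVN}
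$$
W^H_t=c_H\int_\RR\left((t-r)_+^{H-\half}-(-r)_+^{H-\half}\right)\D W_r .
$$
In this representation, $(W^H_r)_{r\le0}$ and $(W_r)_{r\le0}$ span the same closed subspace~\cite{PT,Picard}.
(Indeed, the closed span in $L^2(0,\infty)$ of the functions $(x-r)_+^{H-\half}-x^{H-\half}$, $r>0$, is invariant under right shifts.
It contains their average against $\E^{-r}\D r$, whose Laplace transform is a multiple of the outer function $p^{\half-H}/(1+p)$.
By the Beurling-Lax theorem, it is the whole space.)
For $t\ge0$, the component of~$W^H_t$ orthogonal to this subspace is therefore~$c_HX_t$, which proves~\eqref{eq:trace}.

The lemma follows with $B:=c_H^2B_0$ and $E_\theta:=c_H^{-2}\int\widetilde G_t\,\theta(t)\D t$, where the integral is taken in~$\Ll$.
\end{proof}

Fix now a stable pair with $\lambda>0$, and let~$V$ be as in~\eqref{eq:EL}. On~$\Ee_S$, define
$$
Q(\Psi,\Psi'):=B(\Psi,\Psi')-\int V(t)\Psi(t)\Psi'(t)\D t .
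$$

\begin{lemma}\label{lem:Q}
The form~$Q$ is non-negative on the hyperplane $\{\Psi\in\Ee_S:\int V\Psi=0\}$.
\end{lemma}

\begin{proof}
For~$\Psi$ in this hyperplane, put $\theta:=V\Psi$ on $[0,1]$, $m:=\int V\Psi^2$ and $k':=\Kk^*\theta$.
Since $\int\theta=0$, the Cauchy-Schwarz inequality and stability give
$$
\|k'\|^2=\int\theta\,\Kk k'\le\sqrt{m}\,\sqrt{\lambda\VV_\rho(\Kk k')}\le\sqrt m\,\|k'\| .
$$
Thus $B(E_\theta)=\int\theta\,C\theta=\|k'\|^2\le m$.
Consequently $m=B(E_\theta,\Psi)\le\sqrt{mB(\Psi)}$, that is, $m\le B(\Psi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nodal}]
We adapt the Courant-type argument of~\cite{BK,FL}.
With the notation of~\eqref{eq:lin}, let $\Phi:=E_\psi+\chi(0)$.
Then $\Phi=\chi$ on $[0,1]$ and $\Phi=\chi(0)\ge0$ on~$S$.
Since $\int\psi=0$, Lemma~\ref{lem:ext} gives $Q(\Phi,\Psi)=0$ for all $\Psi\in\Ee_S$.

Let $\alpha\in\RR$, and let~$O$ be a connected component of $\{\Phi>\alpha\}$ or of $\{\Phi<\alpha\}$ in~$\overline\HH$.
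It is relatively open and path-connected.
The function $\Psi_O:=(\Phi-\alpha)\ind_O$ belongs to~$\Ee$, with gradient $\ind_O\nabla\Phi$ almost everywhere.
As~$S$ is connected and~$\Phi$ is constant on it, $S$ is either contained in~$O$ or disjoint from it, so $\Psi_O\in\Ee_S$.
From $B(\Psi_O)=B(\Phi,\Psi_O)=\int V\Phi\Psi_O$ we obtain
\begin{equation}\label{eq:piece}
Q(\Psi_O)=\alpha\int V\Psi_O .
\end{equation}
Functions attached to disjoint sets~$O$ are $Q$-orthogonal.
Suppose now that points $t_1<t_2<t_3$ as in the statement exist.

We first show that~$t_1$ and~$t_3$ lie in the same component of $\{\Phi<0\}$.
If their components~$O_1$ and~$O_3$ were distinct, then, as $\int V\Psi_{O_i}<0$, we could choose $q>0$ such that $\Psi:=\Psi_{O_1}-q\Psi_{O_3}$ satisfies $\int V\Psi=0$.
By~\eqref{eq:piece} with $\alpha=0$, $Q(\Psi)=0$.
By Lemma~\ref{lem:Q}, $\Psi$ is then $Q$-orthogonal to the whole hyperplane, which contains $\Cc_c^\infty(\HH)$.
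Hence~$\Psi$ is a weak solution of $\operatorname{div}(y^{-2H}\nabla\Psi)=0$, and is real-analytic in~$\HH$.
It vanishes on the non-empty open set $\{\Phi>0\}\cap\HH$, hence everywhere.
This contradicts $\Psi(t_1)<0$.

There is thus a path in~$\overline\HH$ from~$t_1$ to~$t_3$ along which $\Phi<-\delta$, for some $\delta>0$.
Since $0<t_1<t_2<t_3$, the Jordan curve theorem implies that every path in~$\overline\HH$ from~$0$ to~$t_2$ meets it.
The points~$0$ and~$t_2$ therefore belong to distinct components~$O_0$ and~$O_2$ of $\{\Phi>-\delta\}$.
By~\eqref{eq:piece} with $\alpha=-\delta$, both $Q(\Psi_{O_0})$ and $Q(\Psi_{O_2})$ are strictly negative.
So~$Q$ is negative definite on a two-dimensional subspace of~$\Ee_S$, which contradicts Lemma~\ref{lem:Q}.
\end{proof}

\section{Additional technical proofs}\label{app:proofs}

\subsection{The rate function}\label{app:rate}

\subsubsection{Proof of Theorem~\ref{thm:rate}}
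Let $\Mm\subset\RR\times L^2$ be the closed set of stable pairs.
At any point of~$\Mm$, Proposition~\ref{prop:nondeg} and the compactness of~$\Aa_h$ show that the Hessian is bounded below by a positive constant, and this remains true nearby.
By the analytic implicit function theorem, $\Mm$ is locally the graph of an analytic function of~$\lambda$.

The projection $\Mm\to\RR$ is proper.
Indeed, let $(\lambda_i,h_i)\in\Mm$ with $\lambda_i\to\lambda$.
Then $h_i=\lambda_i\Kk^*\rho_{\Kk h_i}$ satisfies $\|h_i\|\le|\lambda_i|\,\|\Kk\|_{L^2\to\Cc}$.
Along a subsequence, $\Kk h_i$ converges in~$\Cc$, and the equation then shows that~$h_i$ converges in~$L^2$.
A proper local homeomorphism has finite fibres of locally constant cardinality, and the fibre over $\lambda=0$ is the single point $h=0$.
Hence~$\Mm$ is the graph of one analytic map $\lambda\mapsto h^\lambda$ defined on~$\RR$.

The functional~$\Ff_\lambda$ is coercive, because $|\Gg(\Kk h)|\le c\|h\|$, and weakly lower semicontinuous, because~$\Kk$ is compact.
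It therefore has a minimiser. Every minimiser is stable, so~$h^\lambda$ is the only one.
Let $\Lambda(\lambda):=-\Ff_\lambda(h^\lambda)$ and $v:=\Kk^*\rho_{\Kk h^\lambda}$, which is non-zero since $C>0$ on $(0,1]^2$.
Differentiating $h^\lambda=\lambda v$ gives $(I-\lambda\Aa_{h^\lambda})\partial_\lambda h^\lambda=v$, so that
\begin{equation}\label{eq:Lambda}
\Lambda'(\lambda)=\Gg(\Kk h^\lambda)
\qquad\text{and}\qquad
\Lambda''(\lambda)=\left\langle v,(I-\lambda\Aa_{h^\lambda})^{-1}v\right\rangle>0 .
\end{equation}
Since $C\ind>0$ on $(0,1]$, the map $x\mapsto\Gg(xC\ind)$ takes every real value, and so~$\Jj$ is finite on~$\RR$.
The inequality $\Lambda(\lambda)\ge\lambda u-\Jj(u)$, valid for all~$u$, then forces $\Lambda'(\RR)=\RR$.

Given $u\in\RR$, let~$\lambda$ solve $\Lambda'(\lambda)=u$. Every~$h$ with $\Gg(\Kk h)=u$ satisfies
\begin{equation}\label{eq:duality}
\half\|h\|^2=\Ff_\lambda(h)+\lambda u\ge\lambda u-\Lambda(\lambda),
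\end{equation}
with equality if and only if $h=h^\lambda$, and~$h^\lambda$ does satisfy the constraint.
Thus $h_u=h^\lambda$ is the unique minimiser, and~$\Jj$ is the Legendre transform of~$\Lambda$.
In particular~$\Jj$ is analytic, $\Jj'(u)=\lambda$ and $\Jj''(u)=1/\Lambda''(\lambda)$. \qed

\subsubsection{The problem at positive maturity}
Let $\Ff_{\eps,\lambda}(h):=\half\|h\|^2-\lambda\Gg(\Kk_\eps h+\varphi_\eps)$.

\begin{lemma}\label{lem:perturb}
Let~$U$ be a compact interval. There are $\eps_0,c_0>0$ such that the following holds for $\eps\in[0,\eps_0]$ and $u\in U$.
The function~$\Jj_\eps$ is analytic near~$u$, and~\eqref{eq:J} has a unique minimiser $h=h_{\eps,u}$.
Set $\lambda:=\Jj_\eps'(u)$, $\Aa:=\Aa_{\eps,h}$ and $v:=\Kk_\eps^*\rho_{\Kk_\eps h+\varphi_\eps}$.
Then~$h$ minimises~$\Ff_{\eps,\lambda}$, and
\begin{equation}\label{eq:data}
h=\lambda v,\qquad I-\lambda\Aa\ge c_0I,\qquad
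\frac{1}{\Jj_\eps''(u)}=\left\langle v,(I-\lambda\Aa)^{-1}v\right\rangle .
\end{equation}
As $\eps\downarrow0$, $h_{\eps,u}\to h_u$ uniformly on~$U$, and $\Jj_\eps\to\Jj$ in $\Cc^2(U)$.
\end{lemma}

\begin{proof}
Let~$L$ be a compact interval whose interior contains~$\Jj'(U)$.
By Lemma~\ref{lem:coupling}, $\Ff_{\eps,\lambda}$ and its first two derivatives converge to those of~$\Ff_\lambda$, uniformly on bounded sets of $(\lambda,h)$.
As before, $\Ff_{\eps,\lambda}$ has minimisers, and they are bounded uniformly in $\lambda\in L$.

Let $\eps_i\to0$ and $\lambda_i\to\lambda$, and let~$h_i$ minimise~$\Ff_{\eps_i,\lambda_i}$.
The sequence $\Kk_{\eps_i}h_i$ is relatively compact in~$\Cc$, so, by the critical point equation, $(h_i)$ is relatively compact in~$L^2$.
Every limit point minimises~$\Ff_\lambda$, and hence equals~$h^\lambda$.
The minimisers of~$\Ff_{\eps,\lambda}$ therefore converge to~$h^\lambda$, uniformly in $\lambda\in L$.

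By Theorem~\ref{thm:rate} and the boundedness of~$D^3\Gg$, there are $r,c_0>0$ such that, for small~$\eps$ and all $\lambda\in L$, the Hessian of~$\Ff_{\eps,\lambda}$ is at least~$c_0I$ on the ball of radius~$r$ around~$h^\lambda$.
This ball contains at most one critical point.
The minimiser is thus unique, and it is analytic in~$\lambda$ by the implicit function theorem.
The formulae~\eqref{eq:Lambda} carry over to $\Lambda_\eps(\lambda):=-\min\Ff_{\eps,\lambda}$, and show that $\Lambda_\eps\to\Lambda$ in $\Cc^2(L)$.
In particular $\Lambda_\eps'(L)$ is a neighbourhood of~$U$ for small~$\eps$, and we conclude as in~\eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $\Delta_\eps(h):=\Gg(\Kk_\eps h+\varphi_\eps)-\Gg(\Kk h)$.
By Lemma~\ref{lem:perturb}, $\Jj_\eps(u)=\lambda u+\min\Ff_{\eps,\lambda}$ with $\lambda=\Jj_\eps'(u)$.
Testing this minimum with~$h_u$, and the corresponding one for $\eps=0$ with~$h_{\eps,u}$, gives
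$$
\Jj_\eps'(u)\Delta_\eps(h_u)\le\Jj(u)-\Jj_\eps(u)\le\Jj'(u)\Delta_\eps(h_{\eps,u}).
$$
By Taylor's formula for~$\Gg$ and Lemma~\ref{lem:perturb}, both bounds equal $\speed_\eps^2\Jj'(u)\int\rho^u\mu+o(\speed_\eps^2)$, locally uniformly in~$u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
We write $\speed=\speed_\eps$ and assume that $\speed\le1$.

\subsubsection{A formula for the density}
Let $n\in L^2$ be a unit vector such that $\ef:=\Kk_\eps n$ is positive on $(0,1]$.
This is the case if~$n$ is a positive multiple of $\Kk_\eps^*\rho$ for some positive $\rho\in\Cc$.
The standard normal variable $\xi:=\int n\,\D W$ is independent of $Y:=X^\eps-\xi\ef$.
For $g\in\Cc$, the map $x\mapsto\Gg(\varphi_\eps+x\ef+g)$ is an increasing diffeomorphism of~$\RR$.
Denote its inverse by $u\mapsto x(u,g)$.
Since $\rho_f\ge\E^{-2\|f\|_\infty}$,
\begin{equation}\label{eq:beta}
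\beta(u,g):=\partial_ux(u,g)=\left(\int\ef\,\rho_{\varphi_\eps+x(u,g)\ef+g}\right)^{-1}
\le c\exp\left\{c|x(u,g)|+2\|g\|_\infty\right\}.
\end{equation}
Conditioning on~$Y$ in~\eqref{eq:scaling}, we find that~$R_\eps$ has the density
\begin{equation}\label{eq:density}
p_\eps(u)=\frac{1}{\speed\sqrt{2\pi}}\,\EE\left[\exp\left\{-\frac{x(u,\speed Y)^2}{2\speed^2}\right\}\beta(u,\speed Y)\right].
\end{equation}
By~\eqref{eq:beta}, for every $q\ge1$,
\begin{equation}\label{eq:dom}
\exp\left\{-\frac{x(u,g)^2}{2\speed^2}\right\}\beta(u,g)^q\le c_q\E^{2q\|g\|_\infty}.
\end{equation}
By dominated convergence, the right-hand side of~\eqref{eq:density} is continuous in~$u$.
It is therefore the same for all~$n$, and we are free to choose~$n$ depending on~$u$.

For $u\in U$ and $\eps\in[0,\eps_0]$, take $h,\lambda,\Aa,v$ from Lemma~\ref{lem:perturb} and set
$$
f:=\Kk_\eps h+\varphi_\eps,\qquad\rho:=\rho_f,\qquad b:=\|v\|,\qquad n:=v/b .
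$$
Then $h=\lambda bn$, so that
$$
x(u,0)=\lambda b,\qquad\Jj_\eps(u)=\half\lambda^2b^2,\qquad\int\rho\,\ef=b,\qquad\int\rho\,Y=0\ \text{ almost surely}.
$$
By Lemmas~\ref{lem:coupling} and~\ref{lem:perturb}, these objects have the following continuity property.
\begin{enumerate}
\item[($*$)] If $(\eps_i,u_i)\to(0,u)$ in $[0,\eps_0]\times U$, then $\lambda_i\to\lambda$, $b_i\to b>0$, $\rho_i\to\rho$ and $\ef_i\to\ef$ in~$\Cc$, and $\EE[\|Y_i-Y\|_\infty]\to0$, where the limits are the objects attached to $(0,u)$.
\end{enumerate}
After decreasing~$\eps_0$, the constants in~\eqref{eq:beta}, \eqref{eq:dom} and below can be taken independent of~$(\eps,u)$.

\subsubsection{Localisation}
We claim that for each $\delta>0$ there is $c_\delta>0$ such that, for small~$\eps$ and all $u\in U$,
\begin{equation}\label{eq:far}
\EE\left[\exp\left\{-\frac{x(u,\speed Y)^2}{2\speed^2}\right\}\beta(u,\speed Y)\ind_{\{\speed\|Y\|_\infty\ge\delta\}}\right]
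\le\exp\left\{-\frac{\Jj_\eps(u)+c_\delta}{\speed^2}\right\}.
\end{equation}
By H\"older's inequality and~\eqref{eq:dom} with~$q$ large, we may drop the factor~$\beta$.
Call the resulting expectation $\Pi(\eps,u)$.
By compactness of~$U$, it is enough to show that
\begin{equation}\label{eq:gap}
\limsup_{i\uparrow\infty}\speed_i^2\log\Pi(\eps_i,u_i)<-\Jj(u),
\qquad\text{whenever }\eps_i\downarrow0\text{ and }u_i\to u,
\end{equation}
where $\speed_i:=\speed_{\eps_i}$.
Let~$\zeta$ be an independent standard normal vector in~$\RR^2$, so that $\PP(|\zeta|\ge r)=\E^{-r^2/2}$ for $r\geq0$.
By monotonicity, $|x(u,g)|\le r$ if and only if $\Gg(\varphi_\eps+g-r\ef)\le u\le\Gg(\varphi_\eps+g+r\ef)$.
Hence $\Pi(\eps_i,u_i)$ is the probability that $(\speed_iY_i,\speed_i|\zeta|\ef_i,\varphi_{\eps_i},u_i)$ belongs to the closed set
$$
\left\{(g,g',m,u')\in\Cc\times\Cc\times\Cc\times\RR:\ \|g\|_\infty\ge\delta,\ \Gg(m+g-g')\le u'\le\Gg(m+g+g')\right\}.
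$$
By~($*$) and the Borell-TIS inequality, this random vector is exponentially equivalent to $(\speed_iY,\speed_i|\zeta|\ef,0,u)$, where now $Y,\ef,n$ are attached to $(0,u)$.
We apply Schilder's theorem for Gaussian measures~\cite[Theorem~3.4.12]{DS} to $(Y,\zeta)$, together with the contraction principle and~\cite[Theorem~4.2.13]{DZ}.
The left-hand side of~\eqref{eq:gap} is then at most
$$
-\inf\left\{\frac{\|k\|^2+r^2}{2}:\ k\perp n,\ r\ge0,\ \|\Kk k\|_\infty\ge\delta,\ \Gg(\Kk k-r\ef)\le u\le\Gg(\Kk k+r\ef)\right\}.
$$
If this infimum is finite, it is attained at some $(k,r)$, because~$\Kk$ is compact.
Then $\Gg(\Kk(k+xn))=u$ for some $x\in[-r,r]$.
As $k\ne0$ and~$h_u$ is a multiple of~$n$, we have $k+xn\ne h_u$.
The uniqueness statement in Theorem~\ref{thm:rate} gives $\half(\|k\|^2+r^2)\ge\half\|k+xn\|^2>\Jj(u)$, which proves~\eqref{eq:gap}.

\subsubsection{Estimates near the minimiser}
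We return to a general pair $(\eps,u)$.
The function $\tau(g):=x(u,g)-\lambda b$ solves $\Gg(f+\tau\ef+g)=\Gg(f)$.
The derivatives of~$\Gg$ are bounded and~$b$ is bounded below.
By implicit differentiation, $\tau$ and $\beta(u,\cdot)$ are smooth on a fixed ball around $0\in\Cc$, with uniform bounds on their derivatives of each order.

Let $\|g\|_\infty\le\delta$ with~$\delta$ small, and suppose that $\int\rho g=0$.
By Taylor's formula,
\begin{equation}\label{eq:taylor}
0=b\tau+\half\VV_{\widetilde\rho}(\tau\ef+g),
\end{equation}
where $\widetilde\rho=\rho_{f+\vartheta(\tau\ef+g)}$ for some $\vartheta\in(0,1)$, so that $|\log(\widetilde\rho/\rho)|\le c\|g\|_\infty$.
Hence $-c\|g\|_\infty^2\le\tau\le0$ and $b\tau=-\half\VV_\rho(g)+\Oo(\|g\|_\infty^3)$.
It also follows from~\eqref{eq:taylor} that
$$
2b|\tau|\le\E^{c\delta}\left((1+\delta)\VV_\rho(g)+\left(1+\delta^{-1}\right)\tau^2\|\ef\|_\infty^2\right).
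$$
Since $|\tau|\le c\delta^2$, the last term is at most $c\delta|\tau|$ and can be absorbed on the left.
This leaves $2b|\tau|\le(1+c\delta)\VV_\rho(g)$.
The function $\Xi(g):=\half x(u,g)^2-\Jj_\eps(u)=\lambda b\tau+\half\tau^2$ therefore satisfies
\begin{equation}\label{eq:Xi}
-\Xi(g)=\frac\lambda2\VV_\rho(g)+\Oo\left(\|g\|_\infty^3\right)
\qquad\text{and}\qquad
-\Xi(g)\le\frac{\lambda_+}{2}(1+c\delta)\VV_\rho(g).
\end{equation}

For any $g\in\Cc$ with $\int\rho g=0$, and any $r\in\RR$ with $|r|\,\|g\|_\infty\le\delta$, define
$$
\Theta(r,g):=\exp\left\{-\frac{\Xi(rg)}{r^2}\right\}\beta(u,rg).
$$
By~\eqref{eq:Xi}, $r^{-2}\Xi(rg)=\int(1-t)D^2\Xi(trg)[g,g]\D t$.
This expression is smooth in~$r$, including at $r=0$, and its $j$-th derivative is $\Oo(\|g\|_\infty^{j+2})$.
Using~\eqref{eq:Xi} again, $\Theta(0,g)=b^{-1}\exp\{\frac\lambda2\VV_\rho(g)\}$ and
\begin{equation}\label{eq:Theta}
\left|\partial_r^j\Theta(r,g)\right|\le
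M_j(g):=c_j\left(1+\|g\|_\infty\right)^{3j}\exp\left\{\frac{\lambda_+}{2}(1+c\delta)\VV_\rho(g)\right\}.
\end{equation}

Let~$P$ be the orthogonal projection of~$L^2$ on~$n^\perp$, and let $(\alpha_l)$ be the eigenvalues of~$P\Aa P$.
The variable $\VV_\rho(Y)$ is distributed as $\sum_l\alpha_l\xi_l^2$, with independent standard normal~$\xi_l$.
Consequently,
\begin{equation}\label{eq:chi2}
\EE\left[\exp\left\{\frac\theta2\VV_\rho(Y)\right\}\right]=\det(I-\theta P\Aa P)^{-\half},
\qquad\text{whenever }\sup_l\theta\alpha_l<1 .
\end{equation}
By~\eqref{eq:data}, $\lambda\alpha_l\le1-c_0$, and $\sum_l\alpha_l\le\tr\Aa\le c$.
We can thus fix~$\delta$ small and $p>1$ such that each $M_j(Y)$ is bounded in $L^p(\PP)$, uniformly in $(\eps,u)$.
This is where non-degeneracy is needed.

\subsubsection{The expansion}
By~\eqref{eq:density} and~\eqref{eq:far},
$$
\speed\sqrt{2\pi}\,\E^{\Jj_\eps(u)/\speed^2}p_\eps(u)
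=\EE\left[\Theta(\speed,Y)\ind_{\{\speed\|Y\|_\infty<\delta\}}\right]+\Oo\left(\E^{-c_\delta/\speed^2}\right).
$$
Expand $\Theta(\cdot,Y)$ at zero up to order $2N-1$.
By~\eqref{eq:Theta}, the remainder contributes $\Oo(\speed^{2N})$.
In the other terms, H\"older's inequality and Borell-TIS allow us to remove the indicator at a cost $\Oo(\E^{-c/\speed^2})$.
The odd terms have mean zero, since $\Theta(-r,g)=\Theta(r,-g)$ and~$Y$ is symmetric.
This proves~\eqref{eq:main}, with
\begin{equation}\label{eq:aj}
a_{j,\eps}(u):=\frac{1}{(2j)!}\,\EE\left[\partial_r^{2j}\Theta(0,Y)\right].
\end{equation}
This definition makes sense for $\eps=0$ as well, and we set $a_j:=a_{j,0}$.

By implicit differentiation, $\partial_r^{2j}\Theta(0,Y)$ is the product of $\exp\{\frac\lambda2\VV_\rho(Y)\}$ and a fixed polynomial in $\lambda$, $b$, $b^{-1}$ and finitely many integrals of the form $\int\rho\,Y^l\ef^{l'}$.
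Along any sequence as in~($*$), it converges in probability, and it is bounded in $L^p(\PP)$.
Hence $a_{j,\eps_i}(u_i)\to a_j(u)$.
This proves both the continuity of~$a_j$ and the uniform convergence.

Finally, by the Schur complement formula and~\eqref{eq:data},
$$
\det(I-\lambda P\Aa P)=\det(I-\lambda\Aa)\left\langle n,(I-\lambda\Aa)^{-1}n\right\rangle
=\frac{\det(I-\lambda\Aa)}{b^2\Jj_\eps''(u)} .
$$
With~\eqref{eq:chi2}, this gives $a_{0,\eps}(u)=\sqrt{\Jj_\eps''(u)/\det(I-\lambda\Aa)}$, and in particular $a_0=a$. \qed

\subsection{Proof of Theorems~\ref{thm:tails} and~\ref{thm:options}}\label{app:tails}
We treat $u\in[u_\eps,M]$; the argument for $u\in[-M,u_\eps]$ is identical, with the integration running to the left.
Write $w_\eps:=\sqrt{2\Jj_\eps}$ and $z:=w_\eps(u)/\speed$.
The two theorems are the cases $m=0$ and $m=1$ of the uniform equivalent
\begin{equation}\label{eq:both}
\EE\left[\left(\E^{R_\eps}-\E^u\right)^m\ind_{\{R_\eps\ge u\}}\right]
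\sim\left(\speed\,\E^ub(u)\right)^ma(u)b(u)\Bb_m(z).
\end{equation}
For small~$\eps$, the right-hand side is at least $\exp\{-(\Jj(M)+1)/\speed^2\}$.
By~\eqref{eq:tight} and the Cauchy-Schwarz inequality, we can fix $M'>M$ so large that the event $\{R_\eps>M'\}$ contributes a negligible amount.

Apply Lemma~\ref{lem:perturb} on $[-M',M']$, and let $b_\eps(\cdot)$ denote the norm of the vector~$v$ there, so that $b_\eps\to b$ uniformly.
On $[u_\eps,M']$ we have $w_\eps=\Jj_\eps'b_\eps$, and hence $w_\eps'=1/b_\eps$.
We use Theorem~\ref{thm:main} and the substitution $w_\eps(u')=w_\eps(u)+\speed x$ to write
$$
\int_u^{M'}\left(\E^{u'}-\E^u\right)^mp_\eps(u')\D u'
=\speed^m\int_0^{x_\eps}q_\eps(u,x)\,x^m\,\nf(z+x)\D x,
$$
where $x_\eps\ge c/\speed$ and
$$
q_\eps(u,x)=\left(\frac{\E^{u'}-\E^u}{w_\eps(u')-w_\eps(u)}\right)^m\left(a(u')+o(1)\right)b_\eps(u').
$$
The function~$q_\eps$ is uniformly bounded.
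It converges to $(\E^ub(u))^ma(u)b(u)$, uniformly in~$u$ and for~$x$ in bounded sets.
The probability measures $\Bb_m(z)^{-1}x^m\nf(z+x)\D x$ on $(0,\infty)$ are tight over $z\ge0$, because each has a non-increasing density, proportional to $\E^{-zx}$, with respect to the one with $z=0$.
This proves~\eqref{eq:both}. \qed

\end{document}
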